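\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\tfrak}{\mathfrak t}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Spin}{\mathsf{Spin}}
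\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Fb}{\overline F}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Sections and multisections of the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, Secondary 14H70, 14H40, 14G05}

\begin{abstract}
We solve the strong Franchetta problem for Hitchin systems with arbitrary reductive structure group, allowing poles with fixed regular semisimple polar parts. If the twisting line bundle has degree at least three, every rational section of the Hitchin map comes from the Hitchin section by Hecke transformations at the poles and a central twist. This determines the Mordell--Weil group of the generic fiber. When there are no poles, we also find all degrees of multisections of every component, in every genus at least two: they are the sums of cardinalities of Weyl orbits of coweights of the given topological type. One consequence is that, for $N\geq 10$, a twisted $\Spin(N)$ Higgs bundle with generic invariant polynomials cannot be written down by radicals.
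\end{abstract}

\maketitle

\section{Results}

Let $X$ be a compact Riemann surface of genus $g$, and let $D$ be an effective divisor with support $\{p_1,\dots,p_n\}$, possibly empty. Set $L=K_X(D)$, and assume throughout that $\deg L\geq 2$. Let $G$ be a connected complex reductive group whose derived group $G'$ has center $Z'$ and Lie algebra $\gfrak$ of rank $\ell\geq1$. We write $\tfrak\subset\gfrak$ for a Cartan subalgebra, $\Phi$ for the roots, $W$ for the Weyl group, and $Q\subset\Lambda$ for the coroot and coweight lattices. The invariant polynomials, of degrees $e_1,\dots,e_\ell\geq 2$, define $\chi:\gfrak\to\cfrak=\tfrak/W$.

Fix a polar part $\mathbf m\in H^0(D,\tfrak\otimes L|_D)$ whose value at each $p_i$ is regular. Fix also a topological type in $\pi_1(G)$, with image $d\in\pi_1(G_\ad)=\Lambda/Q$, and a $G/G'$-bundle $\Ncal$ of the corresponding degree. Let $\Mcal$ be the moduli space of semistable pairs $(E,\phi)$, where $E$ is a $G$-bundle of this type with $E/G'\simeq\Ncal$, and $\phi\in H^0(X,E(\gfrak)\otimes L)$ satisfies $\chi(\phi)|_D=\chi(\mathbf m)$. For $D=0$ this includes the Higgs moduli spaces of all semisimple groups, those of vector bundles with fixed determinant, and the twisted $\Spin(N)$ moduli spaces, where $G$ is the special Clifford group and $\Ncal$ has odd degree. The Hitchin map is
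$$
h:\Mcal\lra B:=\Bigl\{a\in\bigoplus_{j=1}^{\ell}H^0(X,L^{e_j})\ \Big|\ a|_D=\chi(\mathbf m)\Bigr\}\ .
$$
Its generic fiber $Y$ is a variety over $F=\C(B)$. It is a torsor under an abelian variety $P$, the generalized Prym variety for $G'$ (see \cite{DG,DP,Ngo}). In this paper we find all rational sections of $h$, that is, all points of $Y(F)$. For the components without a section we find the degrees of all multisections.

The first question is the analog for Hitchin systems of the strong Franchetta conjecture, proved in \cite{Mestrano,Schroer}, according to which the canonical class generates the rational points of the Picard scheme of the generic curve. Woolf \cite{Woolf} proved a version for linear systems whose nonintegral members have codimension at least two, and applied it to Higgs vector bundles. There the spectral curves are divisors on a surface and the fibers are their Picard varieties. Neither is true for a general group, and to our knowledge the question has remained open in that case.

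There is an evident supply of sections. For the adjoint group one has the Hitchin section \cite{Hitchin}, of topological type $d_0=(\deg L)\rho^\vee\in\Lambda/Q$, where $\rho^\vee$ is half the sum of the positive coroots. Note that $d_0=0$ if $D=0$. The value $\mathbf m(p_i)$ marks a point $\tilde p_i$ on every cameral curve, and at this point one can make a Hecke transformation of any type $\lambda_i\in\Lambda$ (see Section \ref{sec:hecke}). Our first theorem says that nothing else occurs.

\begin{theorem}[{\sc Sections}]\label{thm:sections}
Suppose $\deg L\geq 3$. If $G$ is adjoint, every rational section of $h$ is obtained from the Hitchin section by Hecke transformations at $\tilde p_1,\dots,\tilde p_n$ of uniquely determined types $\lambda_1,\dots,\lambda_n$. For arbitrary $G$, passing to the adjoint group gives a surjection
$$
Y(F)\lra\bigl\{(\lambda_1,\dots,\lambda_n)\in\Lambda^n\ \big|\ d_0+\lambda_1+\cdots+\lambda_n=d\ \text{ in }\Lambda/Q\bigr\}\ ,
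$$
and $H^1(X,Z')$ acts simply transitively on each of its fibers.
\end{theorem}

The hypothesis holds for every curve of genus $g\geq3$, and it cannot be weakened to $\deg L\geq 2$ (see Remark \ref{rmk:sharp}). No genericity is required of $X$, $D$ or $\mathbf m$, and the poles may have any order.

\begin{corollary}\label{cor:MW}
If $\deg L\geq3$, the Mordell--Weil group of the generic Prym variety is
$$
P(F)\simeq\Z^{n\ell}\oplus H^1(X,Z')\ .
$$
\end{corollary}

For Seiberg--Witten geometries of rank one, the free part of the Mordell--Weil group has been related to the flavor lattice \cite{CC}, and its torsion, conjecturally, to the defect group \cite{CM}. Corollary \ref{cor:MW} exhibits the same pattern for Hitchin systems of any rank.

By Theorem \ref{thm:sections}, a single pole is enough to give every component a section. So let $D=0$. The components with $d\neq0$ are then the torsors that Langlands duality exchanges with gerbes \cite{DP}. For $\GL(r)$ in coprime degree, Bai and Fang \cite{BF} recently showed that the nilpotent cone is nowhere reduced, which excludes sections near $0\in B$. We determine exactly how far a component is from having a section. By a \emph{multisection} we mean a nonzero effective cycle on $\Mcal$ whose components are dominant and generically finite over $B$, or equivalently, a nonzero effective zero-cycle on $Y$. Regard $d$ as a coset in $\Lambda$, and let $\Scal(d)$ be the additive semigroup generated by the cardinalities $|W\lambda|$, $\lambda\in d$.

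\begin{theorem}[{\sc Multisections}]\label{thm:multi}
Suppose $D=0$ and $g\geq2$. A positive integer is the degree of a multisection of $h$ if and only if it belongs to $\Scal(d)$.
\end{theorem}

In particular, the answer does not depend on the curve. For $\gfrak$ simple and $d\neq0$, the least degree of a multisection and the greatest common divisor of all the degrees are as follows.
$$
\begin{array}{l|c|c}
\text{type} & \text{least degree} & \gcd\\ \hline
A_{r-1},\ d\in\Z/r & r & r/\gcd(r,d)\\
B_\ell;\ \ D_\ell\ (\ell\geq4),\ \text{vector class} & 2\ell & \text{$2$-part of }2\ell\\
C_\ell & 2^{\ell} & 2^{\ell}\\
D_\ell\ (\ell\geq 4),\ \text{spinor classes} & 2^{\ell-1} & 2^{\ell-1}\\
E_6 & 27 & 27\\
E_7 & 56 & 8
\end{array}
$$
Since orbit sums and characters span the same lattice, the last column is the greatest common divisor of the dimensions of the representations of the dual group of $G_\ad$ with central character $d$; these numbers are computed in \cite{Merkurjev}. The semigroup contains more information than the two columns. For instance, the degrees for twisted $\Spin(7)$ are all positive even integers except $2$, $4$ and $10$. The proof also restricts the Galois groups of multisections.

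\begin{corollary}\label{cor:radicals}
Suppose $D=0$, $g\geq 2$, $\gfrak$ is simple and $d\neq0$. Then $Y$ has a point over a solvable extension of $F$ if and only if $W$ is solvable. For twisted $\Spin(N)$, $N\geq5$, this happens exactly when $N\leq 9$.
\end{corollary}

Both proofs use the fact that Hecke transformations act on a Hitchin fiber by translations. This is due to Donagi and Pantev \cite{DP}. For orthogonal groups, Mukhopadhyay and Wentworth \cite[Sec.\ 3.2]{MW} showed that such translations lift to Clifford bundles with an explicit change of Clifford norm, and we use the same device in Section \ref{sec:lift} to reduce to adjoint groups. In Section \ref{sec:sections} we remove from the generic cameral curve the fibers over all complex points of $X$. What remains has a factorial coordinate ring whose units can be listed, and this forces any section to agree with the Hitchin section there. In Section \ref{sec:multi} we degenerate the cameral curve to $|W|$ copies of $X$. We write a point of $Y$ as a Hecke transform of the Hitchin section and record where the Hecke points land on the dual graph. This gives a Galois equivariant map to a compact torus, on which the orbits can be counted. The use of Galois actions on dual graphs to exclude points of small degree, or solvable points, goes back to work on curves by P\'al \cite{Pal} and Clark \cite{Clark}; see also \cite{CV}.

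\section{Preliminaries}

\subsection{Cameral curves}\label{sec:cameral}

Let $U=X\setminus\{p_1,\dots,p_n\}$, $\tfrak_L=\tfrak\otimes L$, and $\cfrak_L=\bigoplus_jL^{e_j}$. Each $L^{e_j}(-D)$ has degree at least $2g-2+\deg L\geq 2g$. Hence $B$ is a nonempty affine space, and evaluation at any $x\in U$ is a surjective affine map from $B$ to the fiber of $\cfrak_L$.

The discriminant $\Delta\subset\cfrak$ has reduced equation $\delta=\prod_{\alpha\in\Phi}\alpha$. Its irreducible components have equations $\delta_\alpha=\prod_{\beta\in W\alpha}\beta$. We shall often use that if $v\in\tfrak$ has stabilizer $W_v$, then $\tfrak/W_v\to\cfrak$ is \'etale at the image of $v$. If $v$ lies on exactly one root hyperplane $\tfrak^\alpha$, it follows that $\Delta$ is smooth at $\chi(v)$ and that $\tfrak^\alpha\to\Delta$ is \'etale at $v$. The remaining points of $\Delta$ form its singular locus $\Delta_\sing$, which has pure codimension $2$ in $\cfrak$. At a general point of any component of $\Delta_\sing$ the multiplicity of $\Delta$ is $2$, because the discriminant of a Weyl group of rank two is a plane curve with a double point.

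The \emph{cameral curve} of $a\in B$ is the pullback of $\tfrak_L\to\cfrak_L$ by $a$. Let $\pi:\Xt\to X_F$ be the cameral curve of the generic point $a$. By generic smoothness, $\delta(a)$ has simple zeros, so $\Xt$ is smooth. The ramification locus of $\pi$ is the union of the nonempty reduced divisors $R_\alpha=\{\alpha=0\}$. The reflection $s_\alpha$ fixes $R_\alpha$ pointwise, and $R_\alpha\cap R_\beta=\emptyset$ for $\beta\neq\pm\alpha$. The sheaf $\pi_\ast\Ocal_{\Xt}$ is a sum of $\Ocal$ and negative powers of $L$, so $\Xt$ is geometrically connected. Consequently a Higgs bundle over $a$ has no reduction to a proper parabolic subgroup, and is stable. We may therefore identify $Y(\Fb)$ with a set of isomorphism classes of Higgs bundles on $X_{\Fb}$, with its natural action of $\Gal(\Fb/F)$.

We call the points of $X(\C)\subset X(F)$ \emph{constant}. The cover $\pi$ is unramified over them. For $x\in U$ the scheme $\pi^{-1}(x)$ is connected, since $B\times_\cfrak\tfrak$ is an affine space. On the other hand, $\pi^{-1}(p_i)$ is the $W$-orbit of the $F$-rational point $\tilde p_i=\mathbf m(p_i)$.

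Let $T=\Lambda\otimes\mathbb G_m$ be the maximal torus of $G_\ad$. Define a sheaf $J$ on the \'etale site of $X_F$ by
\begin{equation}\label{eqn:J}
J(V)=\bigl\{f:\pi^{-1}(V)\to T\ \big|\ f\text{ is $W$-equivariant, and }\alpha(f)=1\text{ on }R_\alpha\text{ for all }\alpha\in\Phi\bigr\}\ .
\end{equation}
The Hitchin section gives a $G_\ad$-Higgs bundle $(E_0,\phi_0)$ on $X_F$ with invariants $a$, where $E_0$ is induced from $L$ by the cocharacter $\rho^\vee$ (see \cite[Sec.\ 2.3]{CZ}). We need the following description of the fiber, due to Donagi and Gaitsgory.

\begin{theorem}[{\cite{DG}; see also \cite[Secs.\ 2.4, 4.3]{Ngo}, \cite[Sec.\ 2.6]{CZ}}]\label{thm:DG}
The sheaf $J$ is represented by a smooth affine group scheme, and it is the sheaf of automorphisms of $(E_0,\phi_0)$. For every field $k\supset F$, twisting $(E_0,\phi_0)$ is an equivalence between $J$-torsors on $X_k$ and $G_\ad$-Higgs bundles on $X_k$ with invariants $a$.
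\end{theorem}

A global section of $J$ is a constant killed by every root, so these objects have no nontrivial automorphisms. By descent,
\begin{equation}\label{eqn:descent}
H^1(X_F,J)=H^1(X_{\Fb},J)^{\Gal(\Fb/F)}\ .
\end{equation}
We write $Y_\ad(\Fb)\subset H^1(X_{\Fb},J)$ for the set of classes whose Higgs bundle has type $d$.

\subsection{Hecke transformations of adjoint bundles}\label{sec:hecke}

Let $k\supset F$ be algebraically closed. For $x\in X(k)$, let $\Ocal_x$ be the completed local ring and $\mathcal K_x$ its fraction field. The group $W$ acts on $T$-valued functions on $\Xt_k$ by $(w\cdot f)(y)=w(f(w^{-1}y))$, and we put $\Nm f=\prod_{w\in W}w\cdot f$. If $f$ is regular along $\pi^{-1}(x)$, then $\Nm f\in J(\Ocal_x)$. Indeed, $\Nm f$ has the form $f_1\,(s_\alpha\cdot f_1)$, and $\alpha$ kills such a product along $R_\alpha$. The norm therefore induces a homomorphism
\begin{equation}\label{eqn:Hk}
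\Hk:\Div(\Xt_k)\otimes\Lambda\lra\bigoplus_{x\in X(k)}J(\mathcal K_x)/J(\Ocal_x)\lra H^1(X_k,J)\ ,
\end{equation}
where the second arrow forms the torsor with the given transition functions. It commutes with $\Aut(k/F)$ and vanishes on principal divisors.

If $\pi$ is unramified at $y$, translation by $\Hk(y\otimes\lambda)$ has a concrete meaning. On the formal disk at $\pi(y)$, with coordinate $z$, choose a trivialization in which the Higgs field is the $\tfrak$-valued function given by the branch of $\Xt_k$ through $y$. Then reglue by $\lambda(z)$. This is the \emph{Hecke transformation of type $\lambda$ at $y$}. We fix signs so that it adds $\lambda$ to the topological type. Any divisor can be moved off the ramification locus by a principal divisor, so $\Hk(\sum y_i\otimes\lambda_i)$ always has type $d_0+\sum\lambda_i$.

\begin{proposition}\label{prop:presentation}
The map $\Hk$ is surjective. Its kernel is generated by the following elements:
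\begin{enumerate}
\item $\divi(f)\otimes\lambda$, for $f\in k(\Xt)^\times$ and $\lambda\in\Lambda$;
\item $y\otimes\lambda-wy\otimes w\lambda$, for $y\in\Xt(k)$, $\lambda\in\Lambda$ and $w\in W$;
\item $y\otimes\alpha^\vee$, for $\alpha\in\Phi$ and $y\in R_\alpha(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fields $k(X)$ and $\mathcal K_x$ have cohomological dimension one, so $H^1$ of any torus over them vanishes \cite[Ch.\ X, \S7]{Serre}. A $J$-torsor is thus generically trivial. It is also trivial on each formal disk, since $J$ is smooth. Hence
$$
H^1(X_k,J)=\coker\Bigl(J(k(X))\lra\bigoplus_xJ(\mathcal K_x)/J(\Ocal_x)\Bigr)\ .
$$
Over $k(X)$, the norm is a surjection from the Weil restriction of $T$ onto $J$, and its kernel is a torus. It is therefore surjective on points over $k(X)$ and over each $\mathcal K_x$. This shows that $\Hk$ is surjective, and that its kernel is generated by (1) and the kernel of the first arrow in \eqref{eqn:Hk}.

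The latter kernel may be computed one fiber at a time, and it contains the elements (2). Modulo these, a divisor in the fiber over $x$ has the form $y\otimes\lambda$. If $x$ is not a branch point, then $J(\mathcal K_x)/J(\Ocal_x)\simeq\Lambda$, and the image of $y\otimes\lambda$ is $\lambda$. If $y\in R_\alpha$, choose a coordinate $u$ at $y$ with $s_\alpha^\ast u=-u$. Near $y$ the norm is $\lambda(u)\cdot(s_\alpha\lambda)(-u)$. By \eqref{eqn:J}, it lies in $J(\Ocal_x)$ if and only if $\lambda+s_\alpha\lambda=0$ and $\alpha(\lambda)$ is even. The first condition reads $2\lambda=\alpha(\lambda)\alpha^\vee$, so together they say that $\lambda\in\Z\alpha^\vee$.
\end{proof}

\subsection{Hecke transformations with fixed determinant}\label{sec:lift}

We now pass from $G_\ad$ to $G$. The point is that a lifted Hecke transformation changes $E/G'$ by a bundle that depends only on the image of the Hecke point in $X$. For Clifford bundles this is the norm formula of \cite[Secs.\ 2.3, 3.2]{MW}.

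\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item The Galois equivariant map $Y(\Fb)\to Y_\ad(\Fb)$ is surjective, and $H^1(X,Z')$ acts simply transitively on its fibers.
\item Let $y_1,\dots,y_s\in\Xt(\Fb)$, $s\geq0$, lie over distinct constant points, and suppose $d_0+\sum\lambda_i=d$. Let $\sigma\in\Gal(\Fb/F)$ satisfy $\sigma y_i=w_iy_i$, where $w_i\in W$ fixes $\lambda_i$. Then $\sigma$ fixes every point of $Y(\Fb)$ above $\Hk(\sum y_i\otimes\lambda_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G\to G_\ad\times G/G'$ is an isogeny with kernel $Z'$. The obstruction to lifting a pair $(E_\ad,\Ncal)$ is topological, and it vanishes by our choice of $d$ and $\Ncal$. The lifts all have the prescribed type, because an isogeny is injective on $\pi_1$. They form a torsor under $H^1(X_{\Fb},Z')=H^1(X,Z')$. To obtain isomorphism classes of Higgs bundles we must divide by $\Aut(E_\ad,\phi)\times\Aut(\Ncal)$. The first factor is trivial. The second acts trivially, since the connected center of $G$ surjects onto $G/G'$. This proves (1).

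For (2), embed the center $Z(G)$ in a torus $S$ and replace $G$ by $(G\times S)/Z(G)$, with the induced type and bundle $\Ncal$. This preserves $G'$ and $G_\ad$, so by (1) it does not change the Galois set $Y(\Fb)$. We may thus assume that the center of $G$ is a torus $S$. Then $\rho^\vee$ and the $\lambda_i$ lift to cocharacters $\hat\rho$ and $\hat\lambda_i$ of the maximal torus of $G$. The first gives a lift $\widehat E_0$ of $E_0$ that is defined over $\C$.

Reglue $(\widehat E_0,\phi_0)$ by $\hat\lambda_i(z)$ along the branches $y_i$, and call the result $(E,\phi)$. The bundle $E/G'$ is the product of $\widehat E_0/G'$ and the bundles induced from $\Ocal_X(\pi(y_i))$ by the $\hat\lambda_i$, so it is defined over $\C$. The type of $E$ maps to $d$, and so differs from the prescribed type by an element of $\pi_1(S)$. Moreover, $S\to G/G'$ is an isogeny, and hence is surjective on bundles of degree zero. After a twist by an $S$-bundle defined over $\C$, the pair $(E,\phi)$ therefore gives a point of $Y(\Fb)$.

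Applying $\sigma$ replaces $(y_i,\hat\lambda_i)$ by $(w_iy_i,\hat\lambda_i)$, which defines the same transformation as $(y_i,w_i^{-1}\hat\lambda_i)$. Now $w_i^{-1}\hat\lambda_i-\hat\lambda_i$ lies in the coroot lattice and maps to zero in $\Lambda$, so it is zero. Thus $\sigma$ fixes our point. By (1), it fixes the whole fiber.
\end{proof}

\section{Sections from Hecke transformations}\label{sec:sections}

Throughout this section $\deg L\geq3$. The bundles $L^{e_j}(-D)$ are then very ample, and so
\begin{equation}\label{eqn:jets}
B\lra H^0(\Xi,\cfrak_L|_\Xi)\quad\text{is surjective for every divisor $\Xi\geq 0$ of degree $2$ on $U$.}
\end{equation}

\subsection{Cameral curves along a hypersurface}

Let $H\subset B$ be an irreducible hypersurface. For fixed $x\in U$, it follows from \eqref{eqn:jets} that the vanishing of $\delta(a)$ to order at least two at $x$ is a condition of codimension two. So $\delta(a)$ is not identically zero for general $a\in H$. In an analytic neighborhood of a general point of $H$, the zeros of $\delta(a)$ are then holomorphic functions $x_j(a)$, with distinct values in $U$ and constant multiplicities. Call a zero \emph{special} if it is multiple or if the function $x_j$ is constant.

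\begin{lemma}\label{lem:special}
There is at most one special zero, and its multiplicity is at most $2$.
\end{lemma}

\begin{proof}
Let $x=x_j(a)$ be special. Choose a coordinate $z$ and a trivialization of $L$ near $x$, so that $a$ becomes a map to $\cfrak$. A tangent vector $\dot a\in T_aH$ moves the point $a(x_j(a))\in\Delta$ with velocity $\dot a(x)+\dot x_j\,a'(x)$. There are three cases.

(a) \emph{The zero is simple and $x_j$ is constant.} Then $\Delta$ is smooth at $a(x)$, and $\dot a(x)$ is tangent to it.

(b) \emph{The zero is multiple and $\Delta$ is smooth at $a(x)$.} Then $a'(x)$ is tangent to $\Delta$, and hence so is $\dot a(x)$. Suppose the multiplicity were at least $3$. Differentiating $\delta(a(z))$ along $H$ would show that $d\delta_{a(z)}(\dot a(z))$ vanishes to order at least $2$ at $x$. Since $d\delta_{a(x)}\neq0$, these are two independent linear conditions on the $1$-jet of $\dot a$. By \eqref{eqn:jets}, they cannot both hold on the hyperplane $T_aH$.

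(c) \emph{The point $a(x_j(a))$ stays in $\Delta_\sing$.} Near a general $a$ it moves in a submanifold of $\cfrak$ of codimension at least two. So $\dot a(x)$ lies in the span of $a'(x)$ and the tangent space to this submanifold, which is a proper subspace. Next, the set $\{(x,a)\in U\times B\mid a(x)\in\Delta_\sing\}$ has pure dimension $\dim H$, so the graph of $x_j$ contains an open subset of it. By \eqref{eqn:jets}, the $1$-jets of $a$ at $x_j(a)$ then fill an open subset of the space of all $1$-jets with value in $\Delta_\sing$. The multiplicity of the zero is therefore the multiplicity of $\Delta$ at a general point of a component of $\Delta_\sing$, namely $2$.

This proves the bound on the multiplicity. In each case we also found a nonzero linear form in $\dot a(x)$ that vanishes on the hyperplane $T_aH$. Two special zeros would give two such forms, and these would be independent by \eqref{eqn:jets}.
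\end{proof}

\subsection{Removing the constant points}

Let $\K=\C(X)$, and trivialize $L$ at the generic point of $X$. Evaluation at that point is a surjective affine map $B_\K\to\cfrak_\K$. Thus $\K[B]=\K[\cfrak][\mathbf y]$ for some set of variables $\mathbf y$, and
$$
O:=\K[B]\otimes_{\K[\cfrak]}\K[\tfrak]=\K[\tfrak][\mathbf y]\ ,\qquad O_\alpha:=O/(\alpha)=\K[\tfrak^\alpha][\mathbf y]
$$
are polynomial rings over $\K$. This takes the place of the fact, used in \cite{Woolf}, that the universal member of a base point free linear system is a projective bundle over the ambient variety.

\begin{lemma}\label{lem:prime}
Let $f\in\C[B]$ be irreducible.
\begin{enumerate}
\item The element $f$ is prime in $O$.
\item For every root $\alpha$ there is a prime $q_f\in O_\alpha$ that divides $f$ exactly once, and divides no irreducible element of $\C[B]$ other than the scalar multiples of $f$.
\end{enumerate}
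\end{lemma}

\begin{proof}
Let $H=\{f=0\}$, and let $a\in H$ be general. Let $C$ be the normalization of a component of the cameral curve of $a$, and let $e$ be its degree over $X$. A root $\alpha$ defines a nonzero section of the pullback of $L$ to $C$, which has $e\deg L\geq3e$ zeros. Since $\alpha$ divides $\delta$, Lemma \ref{lem:special} shows that at most $2e$ of them lie over a multiple zero of $\delta(a)$. So $\alpha$ vanishes at a point of $C$ above a simple zero. This is a smooth point of the cameral curve and is fixed by $s_\alpha$, so $s_\alpha$ preserves our component. As $\alpha$ is arbitrary and $W$ is transitive on the components, the cameral curve is irreducible.

The universal cameral cover of $U\times H$ is therefore irreducible, and it is generically \'etale. Since $O/(f)$ is free over the domain $\K[B]/(f)$, it is a domain. This proves (1).

The section $\delta_\alpha(a)$ has $|W\alpha|\deg L\geq6$ zeros, so one of them, $x_j(a)$, is not special. Consider the universal ramification divisor
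$$
\mathcal R_\alpha=\{(x,v,a)\mid x\in U,\ v\in\tfrak^\alpha\otimes L_x,\ a\in B,\ \chi(v)=a(x)\}\ .
$$
Its generic fiber over $X$ is $\Spec O_\alpha$. It has a point above $(x_j(a),a)$. At that point it is \'etale over the hypersurface $\{\delta=0\}\subset U\times B$, which in turn is \'etale over $B$ because the zero is simple. So the divisor of $f$ on $\mathcal R_\alpha$ has a component of multiplicity one through this point. This component dominates $H$. It also dominates $X$, since $x_j$ is not constant. It therefore defines the required prime $q_f$.
\end{proof}

Let $A=\K\otimes_\C F$ and $\widetilde A$ be the rings obtained from $\K[B]$ and $O$ by inverting the nonzero elements of $\C[B]$. Then $\Spec A$ is $X_F$ with all constant points removed, and $\Spec\widetilde A$ is its preimage in $\Xt$. The latter contains $R_\alpha=\Spec\kappa_\alpha$, where $\kappa_\alpha=\widetilde A/(\alpha)$. This ring is a localization of $O_\alpha$ that is finite over $F$, so it is the fraction field of $O_\alpha$.

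\begin{lemma}\label{lem:units}
The ring $\widetilde A$ is factorial. For every root $\alpha$, the restriction $\widetilde A^\times\to\kappa_\alpha^\times$ is injective, and its cokernel has no $2$-torsion.
\end{lemma}

\begin{proof}
The ring $\widetilde A$ is a localization of the polynomial ring $O$, so it is factorial. By Lemma \ref{lem:prime} (1), every unit has the form $c\prod f^{n_f}$, where $c\in\K^\times$ and $f$ runs over nonproportional irreducible elements of $\C[B]$. By Lemma \ref{lem:prime} (2), the exponent $n_f$ is the $q_f$-adic valuation of the image in $\kappa_\alpha$. Injectivity follows. If the image is $u^2$, with $u\in\kappa_\alpha^\times$, then all $n_f$ are even, and $u\prod f^{-n_f/2}$ is a square root of $c$. This square root lies in $\K$, because $\kappa_\alpha$ is purely transcendental over $\K$. So $u$ is in the image.
\end{proof}

\begin{proposition}\label{prop:trivial}
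Every $J$-torsor on $\Spec A$ has exactly one section.
\end{proposition}

\begin{proof}
If $f\in J(A)$, then $\alpha(f)\in\widetilde A^\times$ restricts to $1$ on $R_\alpha$. By Lemma \ref{lem:units}, $\alpha(f)=1$ for all $\alpha$, and so $f=1$. This proves uniqueness.

Let $\Qcal$ be a $J$-torsor. The tautological map $\pi^\ast J\to T$ induces a $W$-equivariant $T$-torsor $\Tcal$ on $\Spec\widetilde A$, and an \'etale local section $\psi_0$ of $\Qcal$ gives a $W$-invariant local section of $\Tcal$. By \eqref{eqn:J}, the restriction of $\alpha(\psi_0)$ to $R_\alpha$ does not depend on $\psi_0$. It thus defines a trivialization $\iota_\alpha$ of the $\mathbb G_m$-torsor $\alpha(\Tcal)|_{R_\alpha}$. Again by \eqref{eqn:J}, the sections of $\Qcal$ are exactly the $W$-invariant sections $\psi$ of $\Tcal$ such that $\alpha(\psi)|_{R_\alpha}=\iota_\alpha$ for all $\alpha$.

Since $\widetilde A$ is factorial, $\Tcal$ has a section $\psi$. Put
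$$
u_\alpha=\alpha(\psi)|_{R_\alpha}/\iota_\alpha\in\kappa_\alpha^\times\ ,\qquad c_\alpha=(s_\alpha\cdot\psi)/\psi\in T(\widetilde A)\ .
$$
Locally write $\psi=f\psi_0$. Then $u_\alpha=\alpha(f)|_{R_\alpha}$ and $c_\alpha=(s_\alpha\cdot f)/f$. Since $s_\alpha$ fixes $R_\alpha$ pointwise,
\begin{equation}\label{eqn:cocycle}
c_\alpha|_{R_\alpha}=\alpha^\vee(u_\alpha)^{-1}\ .
\end{equation}
Applying $\alpha$ shows that $u_\alpha^2$ comes from $\widetilde A^\times$. By Lemma \ref{lem:units}, so does $u_\alpha$.

The simple roots are a basis of the character lattice of $T$. We can therefore multiply $\psi$ by an element of $T(\widetilde A)$ so that $u_\alpha=1$ for every simple root $\alpha$. By \eqref{eqn:cocycle} and the injectivity in Lemma \ref{lem:units}, we then have $c_\alpha=1$ for these roots. Hence $\psi$ is $W$-invariant. The local functions $f$ are now $W$-equivariant, so $u_{w\alpha}=u_\alpha\circ w^{-1}$. It follows that $u_\alpha=1$ for all roots, and $\psi$ is a section of $\Qcal$.
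\end{proof}

\subsection{Proof of Theorem \ref{thm:sections}}

By \eqref{eqn:descent}, a rational section for $G_\ad$ is a $J$-torsor $\Qcal$ on $X_F$. By Proposition \ref{prop:trivial}, $\Qcal$ has a section over the complement of finitely many constant points. Over $\Fb$, this section presents $\Qcal$ by a Galois invariant element of
$$
\bigoplus_{x\in X(\C)}J(\mathcal K_x)/J(\Ocal_x)=\bigoplus_{x\in X(\C)}\bigl\{W\text{-equivariant maps }\pi^{-1}(x)(\Fb)\to\Lambda\bigr\}\ .
$$
For $x\in U$ the Galois group is transitive on $\pi^{-1}(x)(\Fb)$. An invariant map is then constant, with value in $\Lambda^W=0$. For $x=p_i$ the map is determined by its value $\lambda_i$ at $\tilde p_i$. Hence $\Qcal=\Hk(\sum\tilde p_i\otimes\lambda_i)$.

Conversely, each such torsor is defined over $F$, and it comes with a section over $U_F$ from which the $\lambda_i$ can be read off. By the uniqueness in Proposition \ref{prop:trivial}, the torsor determines the $\lambda_i$. Its type is $d_0+\sum\lambda_i$. This proves the theorem for adjoint groups.

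For general $G$, apply Lemma \ref{lem:lift} with $y_i=\tilde p_i$. Since these points are $F$-rational, every point of $Y(\Fb)$ above $\Hk(\sum\tilde p_i\otimes\lambda_i)$ is $F$-rational, and these points form a torsor under $H^1(X,Z')$. \qed

\begin{proof}[Proof of Corollary \ref{cor:MW}]
The Prym variety depends only on $G'$, so we may take $G$ with connected center and choose the type so that $d=d_0$. A rational point above the Hitchin section identifies $Y$ with $P$, and makes $Y\to Y_\ad$ a homomorphism. Theorem \ref{thm:sections} then gives an exact sequence
$$
0\lra H^1(X,Z')\lra P(F)\lra\bigl\{(\lambda_i)\in\Lambda^n\ \big|\ \textstyle\sum\lambda_i\in Q\bigr\}\lra0\ ,
$$
whose last term is free of rank $n\ell$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $g=2$, $D=0$ and $G=\PGL(2)$, so that $\deg L=2$. Here $P$ is the quotient of the classical Prym variety of $\Xt\to X_F$ by the pullback of the $2$-torsion of the Jacobian of $X$. The image in $P$ of the $2$-torsion of the classical Prym variety is the group of even subsets of the four branch points, modulo complements \cite{Mumford}. In genus two every quadratic differential is a product of two abelian differentials. The resulting partition of the branch points is Galois invariant, and so $P(F)\neq0$. Thus Theorem \ref{thm:sections} fails in this case.
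\end{remark}

\section{Multisections}\label{sec:multi}

From now on $D=0$ and $g\geq2$. In particular, $B$ is a vector space and $d_0=0$.

\subsection{A degeneration of the cameral curve}

Let $V=\tfrak\otimes H^0(X,K_X)$, and let $(t,b)$ be the generic point of $V\times B$. Put $k_0=\C(V\times B)^W$, where $W$ acts on $V$ only. Then
$$
a_\varepsilon=\chi(t)+\varepsilon b
$$
is a $k_0[[\varepsilon]]$-point of $B$, and it defines an embedding $F\subset k_0((\varepsilon))$. Let $k\supset\Fb$ be the completion of an algebraic closure of $k_0((\varepsilon))$. Its residue field is $\overline k_0$. The absolute Galois group $\Gcal$ of $k_0((\varepsilon))$ acts on $k$ by isometries and surjects onto $\Gal(\overline k_0/k_0)$.

For a root $\alpha$, let $Z_\alpha=Z_{-\alpha}\subset X(\overline k_0)$ be the set of zeros of the generic abelian differential $\alpha(t)$. These are $2g-2$ simple zeros. If $\beta\neq\pm\alpha$, then $(\alpha,\beta):V\to H^0(X,K_X)^2$ is surjective, and so $Z_\alpha\cap Z_\beta=\emptyset$. Set
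$$
I=\{(\alpha,x)\mid\alpha\in\Phi,\ x\in Z_\alpha\}\ .
$$
For $\sigma\in\Gcal$, define $\bar\sigma\in W$ by $\sigma(t)=\bar\sigma^{-1}t$. Then $\sigma\mapsto\bar\sigma$ is a surjective homomorphism, and $\Gcal$ acts on $I$ by $\sigma(\alpha,x)=(\bar\sigma\alpha,\sigma x)$. Let $\Gamma$ be the resulting group of permutations of $I$, and let $\Gamma_0$ be the kernel of the surjection $\Gamma\to W$.

\begin{lemma}\label{lem:monodromy}
We have $\Gamma_0=\prod_{\alpha>0}\Gamma_\alpha$, where $\Gamma_\alpha$ acts transitively on $Z_\alpha$ and trivially on $Z_\beta$ for $\beta\neq\pm\alpha$.
\end{lemma}

\begin{proof}
The group $\Gamma_0$ is the joint monodromy group over $V$ of the covers $\{(t,x)\mid\alpha(t)(x)=0\}$. Each of these is a vector bundle over $X$, hence irreducible, so $\Gamma_0$ is transitive on each $Z_\alpha$. The cover for $\alpha$ is finite \'etale outside the preimage under $\alpha$ of a proper closed subset of $H^0(X,K_X)$. By the surjectivity of $(\alpha,\beta)$, the preimages for two distinct positive roots have no divisor in common. Since $V$ is simply connected, $\Gamma_0$ is generated by the local monodromies around divisors, and each of these moves at most one of the sets $Z_\alpha$.
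\end{proof}

\begin{lemma}\label{lem:model}
The cameral curve of $a_\varepsilon$ is a semistable model of $\Xt_k$. The components of its special fiber are the graphs $X_w$ of the sections $wt$, $w\in W$. For each $x\in Z_\alpha$, the components $X_w$ and $X_{ws_\alpha}$ meet above $x$ in a node, at which the model has local equation $uv=\varepsilon$. There are no other singular points.
\end{lemma}

\begin{proof}
The special fiber is supported on the graphs $X_w$, and it is \'etale over $X$ away from the sets $Z_\alpha$. For $x\in Z_\alpha$, the stabilizer of $wt(x)$ is generated by $s_{w\alpha}$, so exactly $X_w$ and $X_{ws_\alpha}$ pass through this point. Near it, the model has the equation $y^2=f(z,\varepsilon)$. Here $y$ is the root $w\alpha$, $z$ is a coordinate at $x$, and $f$ is a local equation of $\Delta$ evaluated on $a_\varepsilon$. The function $f(z,0)=\alpha(t)^2$ has a zero of order exactly two at $x$. Also $\partial f/\partial\varepsilon\neq0$ at $(x,0)$, because $x$ depends only on $t$, so that $b(x)$ is a generic vector. This is an ordinary node with the stated equation.
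\end{proof}

Let $\Sigma$ be the dual graph of the special fiber, with edges of length $1$. Its vertex set is $W$. For $(\alpha,x)\in I$, write $e(w,\alpha,x)=e(w,-\alpha,x)$ for the corresponding edge oriented from $w$ to $ws_\alpha$. The reversed edge is $e(ws_\alpha,\alpha,x)$. The groups $W$ and $\Gcal$ act on $\Sigma$ by
\begin{equation}\label{eqn:actions}
w'\cdot e(w,\alpha,x)=e(w'w,\alpha,x)\ ,\qquad\sigma\cdot e(w,\alpha,x)=e(w\bar\sigma^{-1},\bar\sigma\alpha,\sigma x)\ .
\end{equation}
There is a retraction $r:\Xt(k)\to\Sigma$ that commutes with both actions. A point reducing to a smooth point of the special fiber on $X_w$ goes to the vertex $w$. A point reducing to a node goes to the point of the corresponding edge whose distances to the two ends are the valuations of $u$ and $v$.

We use the slope formula \cite[Thm.\ 5.15]{BPR} in the following form. For every $f\in k(\Xt)^\times$ there is a continuous piecewise affine function $\varphi:\Sigma\to\R$ such that the coefficient of $r_\ast\divi(f)$ at each point of $\Sigma$ is the sum of the outgoing slopes of $\varphi$ at that point.

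\subsection{An invariant of Hecke transformations}

Let $\Ccal$ be the space of functions $\xi:I\to\R$ with $\xi(-\alpha,x)=-\xi(\alpha,x)$, and let $\Ccal_\Z$ be the lattice of those with integer values. Let $[\alpha,x]\in\Ccal_\Z$ be the function equal to $\pm1$ at $(\pm\alpha,x)$ and zero elsewhere. Define linear maps $\partial:\Ccal\to\Lambda_\R$ and $\partial^\ast:\Lambda_\R\to\Ccal$ by
$$
\partial[\alpha,x]=\alpha^\vee\ ,\qquad(\partial^\ast\mu)(\alpha,x)=\alpha(\mu)\ .
$$
The operator $\partial\partial^\ast:\mu\mapsto(2g-2)\sum_{\alpha>0}\alpha(\mu)\alpha^\vee$ is positive definite for a $W$-invariant inner product. So $\Pi=\partial^\ast(\partial\partial^\ast)^{-1}$ is defined, and it satisfies
$$
\partial\Pi=1\ ,\qquad(1-\Pi\partial)\partial^\ast=0\ .
$$
All these maps commute with $\Gamma$, which acts on $\Lambda$ through $W$. Since $\partial\Ccal_\Z=Q$, we may form the $\Gamma$-set
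$$
\Theta_d=\{\xi\in\Ccal\mid\partial\xi\in d\}/\Ccal_\Z\ \subset\ \Ccal/\Ccal_\Z\ .
$$

\begin{proposition}\label{prop:theta}
There is a $\Gcal$-equivariant map $Y(\Fb)\to\Theta_d$.
\end{proposition}

\begin{proof}
Let $\Omega=(\Lambda\oplus\Ccal)/\{(\partial\eta,\eta)\mid\eta\in\Ccal_\Z\}$. If $y\in\Sigma$ lies on $e(w,\alpha,x)$ at distance $s\in[0,1]$ from $w$, and $\lambda\in\Lambda$, put
$$
\omega(y\otimes\lambda)=\bigl(\nu,\ s\,\alpha(\nu)\,[\alpha,x]\bigr)\in\Omega\ ,\qquad\text{where }\nu=w^{-1}\lambda\ .
$$
This does not depend on the sign of $\alpha$. Reversing the edge replaces $(\nu,s)$ by $(s_\alpha\nu,1-s)$, which subtracts $\alpha(\nu)\cdot(\alpha^\vee,[\alpha,x])$, and this is zero in $\Omega$. At a vertex $w$ the value is $(w^{-1}\lambda,0)$, whichever edge is used. So $\omega$ is well defined, and it is additive in $\lambda$. Composing $r_\ast$ and $\omega$ with the homomorphism
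$$
\Omega\lra\Ccal/\Ccal_\Z\ ,\qquad(\nu,\xi)\mapsto\Pi\nu+(1-\Pi\partial)\xi\ ,
$$
we obtain a homomorphism $\theta:\Div(\Xt_k)\otimes\Lambda\to\Ccal/\Ccal_\Z$. It is $\Gcal$-equivariant by \eqref{eqn:actions}. Since $\partial(\Pi\nu+(1-\Pi\partial)\xi)=\nu$ and $w^{-1}\lambda\equiv\lambda\pmod Q$, it sends $\sum y_i\otimes\lambda_i$ into $\Theta_d$ whenever $\sum\lambda_i\in d$.

We claim that $\theta$ vanishes on the three kinds of elements in Proposition \ref{prop:presentation}. For (2) this is clear from \eqref{eqn:actions}, since $\nu$ and $s$ are unchanged.

For (3), a point of $R_\beta$ reduces to a point fixed by $s_\beta$. This is a node, with edge $e(w,\alpha,x)$ where $w\alpha=\beta$. The reflection $s_\beta$ reverses the edge, so the point retracts to its midpoint. For $\lambda=\beta^\vee$ we get $\nu=\alpha^\vee$ and $s\,\alpha(\nu)=1$. The value of $\omega$ is $(\alpha^\vee,[\alpha,x])=0$.

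For (1), let $\varphi$ be the function given by the slope formula, and split $r_\ast\divi(f)$ into the contributions of the closed edges. The contribution of $e(w,\alpha,x)$ is a divisor $\sum_sm_s\cdot s$ on $[0,1]$, where $m_s$ is the sum of the outgoing slopes within that edge. Summation by parts gives
$$
\sum_sm_s=0\ ,\qquad\sum_ss\,m_s=\varphi(w)-\varphi(ws_\alpha)\ .
$$
The edge therefore contributes to $\omega(r_\ast\divi(f)\otimes\lambda)$ the element
$$
\Bigl(0,\ \alpha\bigl(\varphi(w)\,w^{-1}\lambda+\varphi(ws_\alpha)\,(ws_\alpha)^{-1}\lambda\bigr)\,[\alpha,x]\Bigr)\ .
$$
The unoriented edges are indexed by $\alpha>0$, $x\in Z_\alpha$, and the cosets $\{w,ws_\alpha\}$. Summing over them gives $(0,\partial^\ast\mu)$, where $\mu=\sum_{w}\varphi(w)w^{-1}\lambda$. This maps to zero because $(1-\Pi\partial)\partial^\ast=0$, and the claim follows.

By Proposition \ref{prop:presentation}, $\theta$ descends to $H^1(X_k,J)$. The required map is its composition with $Y(\Fb)\to Y_\ad(\Fb)\to H^1(X_k,J)$.
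\end{proof}

\subsection{Counting orbits}

\begin{lemma}\label{lem:orbits}
Let $\mathbf O\subset\Theta_d$ be a $\Gamma$-orbit.
\begin{enumerate}
\item The cardinality of $\mathbf O$ belongs to $\Scal(d)$.
\item If $\gfrak$ is simple, $d\neq0$, and $\sigma\in\Gamma$ acts trivially on $\mathbf O$, then $\bar\sigma^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\xi\in\mathbf O$ as a function $I\to\R/\Z$. Every value other than $1/2$ has a unique lift to $(-1/2,1/2)$. For a root $\alpha$, let $\eta_\xi(\alpha)$ be the sum of these lifts of the values $\xi(\alpha,x)\neq 1/2$. Put
$$
S_\xi(\alpha)=\{x\in Z_\alpha\mid\xi(\alpha,x)=1/2\}\ ,\qquad\Psi_\xi=\{\alpha\in\Phi\mid\ |S_\xi(\alpha)|\text{ is odd}\}\ .
$$
Then $\eta_\xi(-\alpha)=-\eta_\xi(\alpha)$ and $\Psi_\xi=-\Psi_\xi$. Both $\eta_\xi$ and $\Psi_\xi$ depend only on the class of $\xi$ in the $W$-set $\mathbf O/\Gamma_0$, and they depend on it equivariantly. Write $|\Psi_\xi|=2m$; this number is constant on $\mathbf O$.

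Let $\widetilde{\mathbf O}$ be the $W$-set of pairs $(\Gamma_0\xi,\Psi^+)$, where $\Psi^+$ contains exactly one root from each pair $\pm\alpha$ in $\Psi_\xi$. To such a pair assign
$$
\lambda=\frac12\sum_{\alpha\in\Phi}\eta_\xi(\alpha)\,\alpha^\vee+\frac12\sum_{\alpha\in\Psi^+}\alpha^\vee\ .
$$
Then $\lambda=\partial\tilde\xi$ for a lift $\tilde\xi\in\Ccal$ of $\xi$. Namely, lift the values on $S_\xi(\alpha)$ to $\pm1/2$ in cancelling pairs, and for $\alpha\in\Psi^+$ lift the remaining one to $+1/2$. Hence $\lambda\in d$, and we have a $W$-equivariant map $\widetilde{\mathbf O}\to d$. The cardinality of each $W$-orbit in $\widetilde{\mathbf O}$ is thus a multiple of some $|W\lambda|$ with $\lambda\in d$. It follows that
\begin{equation}\label{eqn:count}
2^m\,|\mathbf O/\Gamma_0|=|\widetilde{\mathbf O}|\in\Scal(d)\ .
\end{equation}

By Lemma \ref{lem:monodromy}, the orbit $\Gamma_0\xi$ is the product over $\alpha>0$ of the $\Gamma_\alpha$-orbits of the functions $\xi(\alpha,\cdot)$. Suppose $\alpha\in\Psi_\xi$. By transitivity, the translates of $S_\xi(\alpha)$ under $\Gamma_\alpha$ cover each of the $2g-2$ points of $Z_\alpha$ equally often. Since $|S_\xi(\alpha)|$ is odd, the number of translates is even. So the orbit of $\xi(\alpha,\cdot)$ has even cardinality as well. Therefore $2^m$ divides $|\Gamma_0\xi|$, and $|\mathbf O|=|\Gamma_0\xi|\,|\mathbf O/\Gamma_0|$ is a multiple of \eqref{eqn:count}. This proves (1).

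For (2), suppose first that $m=0$. Then $\mathbf O$ maps equivariantly onto an orbit $W\lambda$ with $\lambda\neq0$. This orbit spans $\Lambda_\R$ because $\gfrak$ is simple, so $\bar\sigma=1$. Now suppose $m>0$, and let $\xi\in\mathbf O$ and $\alpha\in\Psi_\xi$. We have just seen that $\mathbf O$ contains an element $\xi'\neq\xi$ that differs from $\xi$ only over the roots $\pm\alpha$. Since $\sigma$ fixes $\xi'-\xi$, we get $\bar\sigma\alpha=\pm\alpha$. As $\xi$ varies, this applies to a whole $W$-orbit of roots. Such an orbit spans, so $\bar\sigma^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
A closed point of $Y$ of degree $e$ is a $\Gal(\Fb/F)$-orbit of cardinality $e$ in $Y(\Fb)$. It is a disjoint union of $\Gcal$-orbits. By Proposition \ref{prop:theta}, each of these maps equivariantly onto a $\Gamma$-orbit $\mathbf O\subset\Theta_d$, so its cardinality is a multiple of $|\mathbf O|$. By Lemma \ref{lem:orbits} (1), $e\in\Scal(d)$. The degree of every multisection therefore lies in $\Scal(d)$.

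Conversely, let $\lambda\in d$, and let $y\in\Xt(\Fb)$ lie over a constant point. Since the fiber of $\pi$ over that point is connected, $F(y)/F$ is a Galois extension with group $W$. By Lemma \ref{lem:lift}, $\Hk(y\otimes\lambda)$ lifts to a point of $Y$ defined over the fixed field of the stabilizer of $\lambda$. This field has degree $|W\lambda|$ over $F$, so we get an effective zero-cycle of that degree. Sums of such cycles realize all of $\Scal(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radicals}]
We have just constructed a point of $Y$ over a Galois extension with group $W$, which proves one implication. Suppose that $Y$ has a point over a solvable extension, and let $\mathbf O$ be the $\Gamma$-orbit of its image in $\Theta_d$. If $\Gamma_1$ is the kernel of the action on $\mathbf O$, then $\Gamma/\Gamma_1$ is solvable. By Lemma \ref{lem:orbits} (2), the image of $\Gamma_1$ in $W$ is a normal subgroup of exponent at most two, hence abelian. The quotient of $W$ by this subgroup is a quotient of $\Gamma/\Gamma_1$. So $W$ is solvable. Finally, the Weyl group of $\Spin(N)$ is an extension of the symmetric group on $\lfloor N/2\rfloor$ letters by a $2$-group, and so it is solvable exactly when $N\leq9$.
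\end{proof}

\end{document}
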